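# Session Types Capture Probabilistic Polynomial Time at All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Giusti proved that the processes of their session calculus $\pi\mathbf{DIBLL}$ run in probabilistic polynomial time, and suggested that an iterator would let it express all active adversaries. We extend their calculus with recursive types and with an exponential whose budget is kept at run time. Polytime soundness and confluence survive, and soundness becomes an exact characterization: at every type of $\pi\mathbf{DIBLL}$, of any order, processes and polytime session machines have the same behaviours. Consequently, observational equivalence coincides with computational indistinguishability. We also prove that iterators cannot achieve this. Two processes of $\pi\mathbf{DIBLL}$ are separated by an efficient concurrent attack, yet are indistinguishable by contexts that use iteration at finite types, however powerful their function symbols.

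## 1 Introduction

Session types [1] describe the protocol that a process follows on each of its channels. Through the correspondence of Caires and Pfenning [2], they inherit the good properties of linear logic, among them deadlock freedom and confluence. They can also inherit the complexity bounds of Bounded Linear Logic [3]. Dal Lago and Giusti [4] exploited this in $\pi\mathbf{DIBLL}$, a calculus for cryptographic experiments. Their Polytime Soundness Theorem bounds the cost of reducing a typable process by a polynomial in the security parameter.

Soundness is half of what a model of adversaries needs. A proof of security against all processes says little unless every efficient adversary *is* a process. In [4], this is left open already for adversaries with an oracle, and an iterator is proposed as the missing ingredient. The same authors recently proved completeness at first and second order for $\lambda\mathbf{BLL}$, a $\lambda$-calculus with a loop [5, 6]. There, an oracle is a function from strings to random strings. Session types describe much more: oracles whose sessions can be interleaved, adversaries that offer servers of their own, and sessions passed as arguments at any order.

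Can a session calculus be sound and complete at *all* these types? We show that it can. The calculus $\pi\mathbf{MBLL}$ of Section 3 adds recursive types and *meters* to $\pi\mathbf{DIBLL}$. Section 4 shows that it retains subject reduction, progress, polytime soundness and strategy irrelevance. Section 5 contains the main result, Theorem 5.4: its processes are exactly the polytime session machines, with equal probabilities and with no change to the types or to their budgets. We deduce that observational equivalence is computational indistinguishability, and that it is preserved by non-linear contexts.

Neither addition can be dropped. Without meters, and in particular in $\pi\mathbf{DIBLL}$, the number of reduction steps is bounded by a constant (Theorem 4.4). Without recursive types, an ordinary concurrent attack is out of reach, and iterators do not help (Theorem 6.1). The latter result is unconditional.

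## 2 A Bird's Eye View on Concurrent Adversaries

Write $\mathbb S$ for the type of strings of length $n$. An adversary with an encryption oracle uses a channel of type $!_q(\mathbb S\multimap\mathbb S)$. A loop simulates it easily: each query is over before the next begins, so only a string passes from one iteration to the next.

Now consider the prover of a three-move identification scheme, offered at type
$$!_n\big(\mathbb S\otimes(\mathbb S\multimap\mathbb S)\big).$$
Each session sends a commitment, receives a challenge, and responds. A concurrent adversary [7] may open all $n$ sessions and only then choose the order in which to finish them. Its state contains $n$ live channels. A loop can hide these behind a single channel of some finite type, but we will see that it then loses the freedom to reorder them. Recursive types solve this problem by providing stacks of channels.

Higher types raise a second problem. An adversary that sends a channel must leave a separate process behind it, and may decide from its data how many of its remaining queries that process gets. In $\pi\mathbf{DIBLL}$, such divisions are fixed by the typing derivation. A *meter* is a server together with a counter, and it can be divided at run time. Meters also yield bounded recursion, because recursive types let a server receive a meter for itself.

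## 3 Processes and Session Typing

### 3.1 Preliminaries

There is one security parameter $n\ge1$, and $p,q$ range over polynomials in $n$ with natural coefficients. The ground types $G$ are the booleans $\mathbb B$ and the strings $\mathbb S[p]$ of length $p(n)$. A value $v$ is a constant or a term variable. A term $a$ is a value or a function symbol applied to values.

Every function symbol is computed by a probabilistic polytime (PPT) algorithm, with fair coins and a worst-case time bound. As envisaged in [4], every such function between ground types has a symbol.

*Types* are the possibly infinite trees with finitely many distinct subtrees generated by
$$A,B::=1\mid G\mid A\otimes B\mid A\multimap B\mid \oplus_{i\in I}A_i\mid \&_{i\in I}A_i\mid\ !_pA\mid\ !_\ast A,$$
where $I$ is finite and nonempty. The type of meters is $!_\ast A$. A type is *basic* if it is finite and does not contain $!_\ast$. All types of $\pi\mathbf{DIBLL}$ are basic.

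### 3.2 Processes and Type System

A judgment $\Gamma;\Delta;\Theta\vdash P::z:C$ says that $P$ *provides* the channel $z$ and is the *client* of the channels in $\Delta$. The environments $\Gamma$ and $\Theta$ give types to server names $u$ and to term variables. They are inherited by all premises, and we omit them.

A *server* $S:A$ is either a name $u$ with $u:A$ in $\Gamma$, or an abstraction $(y)P$ with $\cdot\vdash P::y:A$. The following table gives both the syntax and the typing rules. Processes are always taken together with a derivation.

| Rule | Conclusion | Premises |
|---|---|---|
| $1R$ | $\Delta\vdash0::z:1$ | |
| Id | $\Delta,x:A\vdash[z\leftrightarrow x]::z:A$ | |
| $GR$ | $\Delta\vdash[z\leftarrow v]::z:G$ | $v:G$ |
| $GL$ | $\Delta,x:G\vdash x.P::T$ | $\Delta\vdash P::T$, with $x:G$ in $\Theta$ |
| let | $\Delta\vdash\mathtt{let}\ w=a\ \mathtt{in}\ P::T$ | $a:G$; $\ \Delta\vdash P::T$, with $w:G$ in $\Theta$ |
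| if | $\Delta\vdash\mathtt{if}\ v\ \mathtt{then}\ P\ \mathtt{else}\ Q::T$ | $v:\mathbb B$; $\ \Delta\vdash P::T$; $\ \Delta\vdash Q::T$ |
| cut | $\Delta,\Delta'\vdash(\nu x)(P\mid Q)::T$ | $\Delta\vdash P::x:A$; $\ \Delta',x:A\vdash Q::T$ |
| $\otimes R$ | $\Delta,\Delta'\vdash(\nu y)z\langle y\rangle.(P\mid Q)::z:A\otimes B$ | $\Delta\vdash P::y:A$; $\ \Delta'\vdash Q::z:B$ |
| $\otimes L$ | $\Delta,x:A\otimes B\vdash x(y).P::T$ | $\Delta,y:A,x:B\vdash P::T$ |
| $\multimap R$ | $\Delta\vdash z(y).P::z:A\multimap B$ | $\Delta,y:A\vdash P::z:B$ |
| $\multimap L$ | $\Delta,\Delta',x:A\multimap B\vdash(\nu y)x\langle y\rangle.(P\mid Q)::T$ | $\Delta\vdash P::y:A$; $\ \Delta',x:B\vdash Q::T$ |
| $\oplus R$ | $\Delta\vdash z.j;P::z:\oplus_iA_i$ | $\Delta\vdash P::z:A_j$ |
| $\oplus L$ | $\Delta,x:\oplus_iA_i\vdash x.\mathtt{case}(P_i)_i::T$ | $\Delta,x:A_i\vdash P_i::T$ for all $i$ |
| $\&R$ | $\Delta\vdash z.\mathtt{case}(P_i)_i::z:\&_iA_i$ | $\Delta\vdash P_i::z:A_i$ for all $i$ |
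| $\&L$ | $\Delta,x:\&_iA_i\vdash x.j;P::T$ | $\Delta,x:A_j\vdash P::T$ |
| $!R$ | $\Delta\vdash\ !_pz(y).P::z:\ !_pA$ | $\cdot\vdash P::y:A$ |
| $!L$ | $\Delta,x:\ !_pA\vdash x.\mathtt{open}_p(u).P::T$ | $\Delta\vdash P::T$, with $u_p:A$ |
| copy | $\Delta\vdash(\nu y)S\langle y\rangle.P::T$ | $S:A$; $\ \Delta,y:A\vdash P::T$ |
| $\ast R$ | $\Delta\vdash\mathtt{meter}_p(z,S)::z:\ !_\ast A$ | $S:A$ |
| $\ast L_1$ | $\Delta,x:\ !_\ast A\vdash x.\mathtt{split}(v,y).P::T$ | $v:\mathbb S[q]$; $\ \Delta,x:\ !_\ast A,y:\ !_\ast A\vdash P::T$ |
| $\ast L_2$ | $\Delta,x:\ !_\ast A\vdash x.\mathtt{try}(u.P,Q)::T$ | $\Delta\vdash P::T$, with $u_1:A$; $\ \Delta\vdash Q::T$ |
| $\ast L_3$ | $\Delta,x:\ !_\ast A\vdash x.\mathtt{share}_p(u).P::T$ | $\Delta\vdash P::T$, with $u_p:\ !_\ast A$ |

The phrase "with $u_p:A$" means that $u:A$ is added to $\Gamma$ and that $\#_u(P)\le p$ for all $n$, where $\#_u$ is defined next. We call $[z\leftrightarrow x]$ a *forwarder* and $(\nu y)S\langle y\rangle.P$ a *call*.

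**Definition 3.1 (Measures).** Assign a nonnegative cost to each free server name, to each occurrence of an abstraction, and to each occurrence of a constructor. Meters and bound server names always cost $0$. The induced *measure* $m$ sends a name to its cost, and $(y)P$ to its cost plus $m(P)$. It sends a process to the cost of its head constructor plus:

- $m(P)+m(Q)$, for a cut or a channel output with components $P,Q$;
- the maximum over the branches, for $\mathtt{if}$, $\mathtt{case}$ and $\mathtt{try}$;
- $m(S)+m(P)$, for $(\nu y)S\langle y\rangle.P$;
- $p\cdot m(S)$, for $\mathtt{meter}_p(z,S)$, and for $!_pz(y).P$ with $S=(y)P$;
- the measure of the continuation, if there is one, in all other cases.

The *usage* $\#_u$ is the measure in which $u$ costs $1$ and everything else costs $0$. The *weight* $\mathbf W$ is the measure in which all constructors other than meters cost $1$ and everything else costs $0$.

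### 3.3 Process Reduction

Reduction takes place at a fixed $n$. Running processes may contain strings of the lengths required at $n$, and meters indexed by numbers, called their *readings*. Their side conditions need only hold at $n$. Types remain symbolic.

A *configuration* $K$ with *interface* $\Gamma;\Delta\vdash z:C$ is a finite multiset of processes, called *threads*, typed under $\Gamma$ with empty $\Theta$, such that:

- every channel has at most one provider and at most one client, and they agree on its type;
- the channels of $\Delta$ have no provider, and every other channel with a client has one;
- $z:C$ has a provider, the *root*, and no client;
- the relation between clients and providers is acyclic.

Measures extend to configurations by summation. A *test* is a configuration with interface $\cdot\,;\cdot\vdash o:\mathbb B$.

Reduction rewrites one or two threads, with bound names chosen fresh. The thread $\mathtt{let}\ w=a\ \mathtt{in}\ P$ becomes $P\{v/w\}$, with $v$ sampled from $a$. A conditional selects its branch. A forwarder is removed and its two channels are identified, unless both belong to the interface. The remaining rules are:

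$$
\begin{aligned}
(\nu x)(P\mid Q)&\to P,\ Q\\
(\nu y)S\langle y\rangle.Q&\to P,\ Q\qquad\text{if }S=(y)P\\
(\nu y)x\langle y\rangle.(P\mid Q),\ \ x(y).R&\to P,\ Q,\ R\\
x.j;P,\ \ x.\mathtt{case}(Q_i)_i&\to P,\ Q_j\\
[x\leftarrow v],\ \ x.P&\to P\{v/x\}\\
!_px(y).P,\ \ x.\mathtt{open}_p(u).Q&\to Q\{(y)P/u\}\\
\mathtt{meter}_k(x,S),\ \ x.\mathtt{split}(v,y).P&\to\mathtt{meter}_{k-j}(x,S),\ \mathtt{meter}_j(y,S),\ P\\
\mathtt{meter}_k(x,S),\ \ x.\mathtt{try}(u.P,Q)&\to P\{S/u\}\text{ if }k\ge1,\text{ and }Q\text{ otherwise}\\
\mathtt{meter}_k(x,S),\ \ x.\mathtt{share}_p(u).P&\to P\{(y)\mathtt{meter}_{\lfloor k/p\rfloor}(y,S)/u\}.
\end{aligned}
$$

In the rule for $\mathtt{split}$, $v$ is read in binary and $j=\min(k,v)$. In the last rule, $\lfloor k/0\rfloor=0$ and the new abstraction costs $0$. All other costs are inherited along reduction.

**Relation to $\pi\mathbf{DIBLL}$.** Given a derivation of $\pi\mathbf{DIBLL}$, annotate each replication with its polynomial and insert $\mathtt{open}$ at each use of the left rule for $!_p$. Read the exponential cut as $(\nu x)(!_px(y).P\mid x.\mathtt{open}_p(u).Q)$. The left rule for $1$ is a weakening, which our axioms absorb. By induction on the derivation, $\#_u$ is at most the polynomial attached to $u$, so the result is typable.

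A run of the translated process is a run of the original in which clients wait until the replicated input is available. By [4, Corollary 1], the final distribution of a typable process is independent of the order of reductions. The translation therefore preserves boolean output distributions, and we regard $\pi\mathbf{DIBLL}$ as a fragment of $\pi\mathbf{MBLL}$.

## 4 Safety and Reachability

We write $K\mapsto K'$ if one step takes $K$ to $K'$ with positive probability.

### 4.1 Subject Reduction

**Theorem 4.1 (Subject Reduction).** *If $K\mapsto K'$, then $K'$ is a configuration with the same interface. For every measure $m$, the difference $m(K)-m(K')$ is at least the cost of the head constructors consumed, plus the cost of the abstraction if the step is a call.*

The proof rests on one lemma.

**Lemma 4.2.** *Substituting a server $S:A$ for $u:A$ preserves typing, and*
$$m(P\{S/u\})\le m(P)+\#_u(P)\cdot m(S).$$

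*Proof.* The inequality follows by induction on $P$, since sums, maxima and nonnegative multiples are monotone, subadditive and positively homogeneous. Apply it to $m=\#_{u'}$, where $u'$ is bound in $P$ and hence not free in $S$. This shows that the side conditions survive. The rest of the derivation is unchanged. ∎

*Proof of Theorem 4.1.* The new threads are typed by the premises of the rules for the consumed constructors, using Lemma 4.2 and substitution of values. New meters are typed by $\ast R$.

The threads form a forest, with providers below their clients. Each step splits, contracts, adds or deletes nodes, without creating a cycle. In the case of $\multimap$, it also moves the subtree providing $y$ below the provider of $x$, whose subtree is disjoint from it.

For $\mathtt{open}$, $\mathtt{try}$ and $\mathtt{share}$, Lemma 4.2 shows that the substitution adds at most $p\,m(S)$, $m(S)$ and $p\lfloor k/p\rfloor m(S)$, respectively, where $S$ is the provider's server. In each case this is at most what $S$ contributed to the provider, which disappears. A $\mathtt{split}$ preserves the sum of the readings. The other cases are immediate from Definition 3.1. ∎

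In particular:

> $(\dagger)$ The server of a thread $!_pz(y).P$ is called at most $p$ times in any run.

To see this, let that abstraction cost $1$ and everything else cost $0$.

### 4.2 Progress

**Theorem 4.3 (Progress).** *An irreducible configuration contains one of the following:*

1. *a root headed by a right rule, or forwarding to a channel of the interface;*
2. *a thread headed by a left rule on a channel of the interface;*
3. *a thread calling a name in $\Gamma$.*

*In particular, the root of an irreducible test is $[o\leftarrow b]$. We call $b$ the output.*

*Proof.* Cuts, $\mathtt{let}$s, conditionals, calls to abstractions and the remaining forwarders are redexes, so no thread has these forms. Start at the root. While the current thread is headed by a left rule on an internal channel, pass to the provider of that channel. This provider is not headed by a right rule, since the two threads agree on the type and would form a redex. By acyclicity the walk ends, and it ends in one of the three cases. ∎

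### 4.3 Polytime Soundness

**Theorem 4.4 (Polytime Soundness).** *Let $P$ be typable with empty $\Theta$. Every reduction sequence from $P$ has at most $\mathbf W(P)$ steps, and can be carried out in time polynomial in $n$. If $P$ contains no meter, the number of steps is bounded independently of $n$.*

*Proof.* Every step consumes a constructor other than a meter, so it decreases $\mathbf W$. Replacing maxima by sums bounds $\mathbf W(P)$ by a polynomial.

To implement reduction, we use environments in place of substitution. A thread or abstraction is a record holding a pointer into the derivation of $P$ and an environment. The environment maps free names to channels, values and earlier server records. Meters, and the abstractions created by $\mathtt{share}$, hold a reading and a pointer to a server record. Each step creates a bounded number of records of polynomial size. It evaluates at most one of the finitely many function symbols in $P$. The total time is therefore polynomial.

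If there are no meters, no rule inspects a budget. The side conditions of $P$ hold at $n=1$, and Lemma 4.2 shows that they continue to do so. The proof of Theorem 4.1 thus remains valid with the budgets evaluated at $1$, whatever parameter is used to evaluate terms. The value of $\mathbf W(P)$ at $1$ then bounds the number of steps. ∎

### 4.4 Confluence

**Theorem 4.5 (Strategy Irrelevance).** *The output distribution of a test is the same for all schedulers, including those that depend on the history of the run.*

*Proof.* A thread has one head, and a channel has at most one provider and one client. Distinct redexes therefore involve disjoint threads. In a test, firing one leaves the other available. Firing both gives the same distribution in either order, up to renaming.

Proceed by induction on $\mathbf W(K)$. Every reduct of $K$ has a well-defined output distribution. Given two redexes of $K$, the output distribution after firing either one equals that after firing both. So the first choice is irrelevant too. ∎

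## 5 Typable Processes and Polytime Machines

### 5.1 Session Machines

An *interface type* is a type without $!_\ast$ in which every subtree $A$ has a closed inhabitant $\mathit{Def}_A$. Every basic type is an interface type, by induction using the right rules. Another example is $O=1\oplus(\mathbb S\multimap\mathbb S\otimes O)$, the type of a stateful oracle that may stop answering.

A session machine is an arbitrary PPT algorithm that chooses its next action among those its types permit.

**Definition 5.1 (Positions and Moves).** A *position* $\pi$ consists of a sequent $\Gamma;\Delta\vdash z:C$ of interface types, a budget $k_i\in\mathbb N$ for each $u_i:A_i$ in $\Gamma$, and a *clock* $c\ge1$.

A *move* at $\pi$ is an instance of a rule with this conclusion, together with a position for each premise. The rule is not cut, let, if or a $\ast$-rule. Values sent are constants, and servers called are names. Budgets and clocks satisfy the following conditions.

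- For $\otimes R$ and $\multimap L$, called *forks*: $k_i'+k_i''\le k_i$ and $c'+c''<c$.
- For $!R$ at $!_pA$: $p\,k_i'\le k_i$ and $p\,c'<c$.
- For each premise of another rule: $k_i'\le k_i$ and $c'<c$. In addition, a call to $u_i$ has $k_i'<k_i$, and the name introduced by $\mathtt{open}_p$ has budget at most $p$.

**Definition 5.2 (Session Machines).** A *session machine* for $\Delta_0\vdash z:C_0$ is a probabilistic algorithm $M$ with a polynomial initial clock $c_0$. Its input is $1^n$, a position $\pi$, a string $\sigma$ called its state, and the value $v$ just received, if any. It returns a move at $\pi$ and a state for each premise. On all inputs reachable from the initial position and the empty state, it runs in time polynomial in $n$. The premise of $!R$ at $!_0A$ does not count as reachable.

The clocks only matter for recursive types.

**Lemma 5.3.** *At basic types, omitting the clocks from these definitions gives the same machines.*

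*Proof.* Put $\|1\|=\|G\|=1$ and $\|!_pA\|=1+p(1+\|A\|)$. For any other connective, take $1$ plus the sum over its components. Give each position the clock
$$\sum_ik_i(1+\|A_i\|)+\sum_{x:B\in\Delta}\|B\|+\|C\|.$$
Initially this is a polynomial in $n$. A call replaces $1+\|A_i\|$ by $\|A_i\|$. For $!R$, we have $p\,c'\le\sum_ik_i(1+\|A_i\|)+p\|A\|<c$. Every other rule with premises removes a connective or a ground type, and a fork divides what remains. ∎

Suppose that a machine sends only ground data and offers no server. Then one side of each fork need only deliver a value, and the machine keeps a single state throughout. Session machines thus include the ordinary PPT interactive Turing machines that respect the type, with adaptive interleaving of their open sessions. In particular, they include the adversaries of Section 2, and those of the type considered in [4],
$$!_q(\mathbb S[p]\multimap\mathbb S[p])\multimap\mathbb S[p]\otimes\mathbb S[p]\otimes(\mathbb S[p]\multimap\mathbb B).$$

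At other types, the two sides of a fork may start with common data, but have no shared mutable memory. The same holds for the copies of a server. This independence is part of the meaning of the connectives. For example, shared memory between the two components of $(\mathbb B\multimap\mathbb B)\otimes(\mathbb B\multimap\mathbb B)$ would reveal which is queried first, contrary to Theorem 4.5.

**Machines as threads.** We admit threads $M[\pi,\sigma,v](\vec S)$, typed by $\pi$, where $S_i:A_i$ stands for $u_i$. Channel names in $\pi$ are formal parameters, so renaming is invisible to $M$. Such a thread reduces by running $M$. The result is the constructor of the chosen move, with machine threads as its continuations.

Set $\mathbf W(M[\pi,\sigma,v](\vec S))=2c+\sum_ik_i\mathbf W(S_i)$. For usages, and for the measure in $(\dagger)$, omit the term $2c$. By Definition 5.1, a machine step preserves typing, does not increase these measures, and strictly decreases $\mathbf W$. Hence termination, $(\dagger)$, and Theorems 4.3 and 4.5 hold for tests containing machines.

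Write $P\simeq M$ if, for every $n$ and every test containing the initial thread of $M$, replacing that thread by $P$ leaves the output distribution unchanged.

**Theorem 5.4 (Soundness and Completeness).** *Let $\Delta_0\vdash z:C_0$ be any sequent of interface types, for instance of types of $\pi\mathbf{DIBLL}$.*

1. *For every process $\cdot\,;\Delta_0;\cdot\vdash P::z:C_0$, there is a session machine $M$ with $P\simeq M$.*
2. *For every session machine $M$ for this sequent, there is such a process $P$ with $P\simeq M$.*

The next two subsections prove the two parts.

### 5.2 From Processes to Machines

The state of $M$ is a configuration $K$ whose interface is the current sequent, with $\#_{u_i}(K)\le k_i$ and $\mathbf W(K)\le c$. Initially $K=\{P\}$, and $c_0$ is a polynomial bounding $\mathbf W(P)$.

When invoked, $M$ substitutes the received value, if any, and reduces $K$ until it is irreducible. It then picks a thread given by Theorem 4.3 and plays its head. This is a permitted rule, since the interface does not contain $!_\ast$. The successor states are as follows.

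- For $0$, a value output or a forwarder, there is none.
- For $!_pz(y).Q$, the state is $\{Q\}$.
- For a fork with components $Q_1,Q_2$, the first state consists of $Q_1$ and all threads below it. The second consists of $Q_2$ and all remaining threads. Since the threads form a forest, the two states share no channel.
- Otherwise, the thread is replaced by its continuation, once for each branch.

A successor $K'$ receives the budgets $\#_{u_i}(K')$ and the clock $\mathbf W(K')$. This clock is positive because the root is not a meter. The inequalities of Definition 5.1 follow directly from the clauses of Definition 3.1.

Along a reachable branch, every reduction and every move decreases $\mathbf W$. With the representation of Theorem 4.4, states therefore have polynomial size. Measures are computed by one pass over the records in order of creation. The numbers involved have polynomially many bits, since each record multiplies the largest earlier value by at most a polynomial. So $M$ is a session machine.

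Now take a run of a test containing $M$. Expand each descendant of the initial thread of $M$ into its state, with $\vec S$ substituted for $\vec u$. Do the same inside servers. Expand a move that has been chosen but not yet performed into the irreducible configuration from which it was read.

A step of $M$ then becomes a sequence of reductions with the same probabilities. Every other step becomes the same step of the expansion. The threads discarded in the first two cases above are simply left unscheduled. We obtain a run of the test containing $P$ that reaches the same thread $[o\leftarrow b]$. By Theorem 4.5, $P\simeq M$. ∎

### 5.3 From Machines to Processes

We construct an interpreter for $M$ that keeps its channels on three stacks.

**Types.** Let $\mathcal T$ be the finite set of subtrees of the types in the initial sequent. Every type in a position belongs to $\mathcal T$. Define simultaneously
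$$
\begin{aligned}
\mathcal E&=\mathcal T\cup\{!_\ast A: A\in\mathcal T\}\cup\{!_pL:\ !_pA\in\mathcal T\text{ for some }A\},\\
L&=\oplus\{\mathit{nil}:1,\ \ (E:E\otimes L)_{E\in\mathcal E}\},\\
R&=\&_{C\in\mathcal T}\big(\mathbb S[s]\multimap L\multimap L\multimap L\multimap\ !_\ast R\multimap C\big),
\end{aligned}
$$
where the polynomial $s$ is fixed below.

For a value $v$, abbreviate $(\nu y)x\langle y\rangle.([y\leftarrow v]\mid P)$ by $x\langle v\rangle.P$. For a channel $a$, define $x\langle a\rangle.P$ likewise, using $[y\leftrightarrow a]$. Stacks are built from
$$\mathit{Nil}(l)=l.\mathit{nil};0,\qquad\mathit{Cons}_E(l;a,l')=l.E;\,l\langle a\rangle.[l\leftrightarrow l'].$$
Pushing is a cut with $\mathit{Cons}$, and popping is a $\mathtt{case}$ followed by an input. After the forwarders are removed, a pop returns the very channel that was pushed. Its provider is not involved.

**Recursion.** Define a server $I:R$ and processes $\mathit{Jump}_C$, providing $z:C$, by
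$$I=(y)\,y.\mathtt{case}\big(y(\gamma).\gamma.\,y(l_1).y(l_2).y(l_3).y(f).\mathit{Body}_C\big)_{C\in\mathcal T},$$
$$
\begin{aligned}
\mathit{Jump}_C(\gamma,l_1,l_2,l_3,f)={}&f.\mathtt{split}(1,g).\,g.\mathtt{try}\big(u.(\nu y)u\langle y\rangle.\,y.C;\\
&\quad y\langle\gamma\rangle.y\langle l_1\rangle.y\langle l_2\rangle.y\langle l_3\rangle.y\langle f\rangle.[z\leftrightarrow y],\ \ \mathit{Def}_C\big).
\end{aligned}
$$
The channel $f:\ !_\ast R$ is the *fuel*. Although $\mathit{Body}_C$ contains jumps, a jump does not mention $I$. Thus $I$ is a finite, closed server.

The *control string* $\gamma$ records the input $(\pi,\sigma,v)$ of $M$, the layout of the stacks, and a list of pending instructions. The process $\mathit{Body}_C$ first applies a function symbol to $\gamma$. If no instruction is pending, this symbol runs $M$ and compiles its move into instructions. A timeout makes it PPT on all strings.

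The body then selects the first instruction by finitely many conditionals, and executes it. Unless stated otherwise, it ends with a jump carrying the updated control string. Function symbols extract the values to be sent and record the values and labels received. If a popped label or the type $C$ does not fit the instruction, the body continues as $\mathit{Def}_C$. These branches are needed for typing, but are never taken.

**Instructions.** Write $z$ for the provided channel. Pops and pushes concern stack 1 unless stated otherwise.

1. *Transfer.* Pop one stack and push the channel on another.
2. *Divide.* Pop a meter, split it by a given number, and push both parts.
3. *Act.* Perform a move other than a fork, a call or $!R$. For a left rule or Id, first pop its subject. Push the channels that the move adds to, or leaves in, $\Delta$. For $!L$, continue after $x.\mathtt{open}_p(u)$ by cutting in $\mathtt{meter}_p(g,u)$ and pushing $g$. Moves without premises do not jump.
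4. *Call.* Pop a meter $g$ and run $g.\mathtt{split}(1,g').g'.\mathtt{try}(u.(\nu y)u\langle y\rangle.J,\ \mathit{Def}_C)$, where $J$ pushes $g$ and $y$ and jumps.
5. *Fork.* For $\multimap L$, pop the subject $x$; for $\otimes R$, let $x=z$. Split a given amount of fuel off as $f'$, and run $(\nu y)x\langle y\rangle.(J'\mid J)$. Here $J'$ provides $y$ by a jump with $f'$ and stack 2. The process $J$ pushes $x$ in the case of $\multimap L$, and jumps with $f$ and stack 1. The other stacks of each jump are new and empty.
6. *Box.* Push on stack 2 a channel $b$ provided by $!_pb(l).\mathit{Nil}(l)$.
7. *Pack.* Pop $g:\ !_\ast A$ from stack 1 and $b:\ !_pL$ from stack 2. Run $b.\mathtt{open}_p(u).g.\mathtt{share}_p(u')$, and push on stack 2 a channel $b'$ provided by
$$!_pb'(l).(\nu l')u\langle l'\rangle.(\nu g')u'\langle g'\rangle.\mathit{Cons}_{!_\ast A}(l;g',l').$$
8. *Promote.* When $C=\ !_pA$, pop $b:\ !_pL$ from stack 2 and run
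$$b.\mathtt{open}_p(u).f.\mathtt{share}_p(u').\ !_pz(y).(\nu l)u\langle l\rangle.(\nu f')u'\langle f'\rangle.J,$$
where $J$ provides $y$ by a jump with fuel $f'$, the stack $l$ and two empty stacks.

Every name bound by $\mathtt{try}$ has usage $1$. Every name bound by $\mathtt{open}_p$ or $\mathtt{share}_p$ has usage $p$. Hence $I$ is typable.

**Compilation.** Between moves, the stacks hold the channels of $\Delta$ and one meter for each $u_i$. A move adds at most one item, so there are at most $N=|\Delta_0|+c_0$ items. Three stacks allow any rearrangement of $O(N)$ items by $O(N^2)$ transfers.

- For a fork, divide each meter, reserving $k_i'$ for the provider of $y$. Sort the items onto stacks 1 and 2, and execute *Fork*.
- For $!R$, put the meters on stack 1 and the other items on stack 3. Execute *Box*, then one *Pack* per meter, then *Promote*.
- For any other move, bring its subject to the top if it has one on the stacks, and execute *Act* or *Call*.

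Thus a polynomial $d$ bounds the number of instructions per move. A fork passes fuel $dc'$ to the provider of $y$. Choose $s$ large enough for all reachable control strings. Finally, let $P$ cut in $\mathtt{meter}_{dc_0}(f,I)$, create the stacks, push the channels of $\Delta_0$, and jump with the initial control string.

**Correctness.** A *representative* of $M[\pi,\sigma,v](\vec S)$ is a group of threads consisting of:

- a jump whose control string records $(\pi,\sigma,v)$ and the true layout, with no pending instruction;
- stacks holding the channels of $\Delta$ and, for each $i$, a meter of reading at least $k_i$ for the representative of $S_i$;
- a fuel meter for $I$ of reading at least $dc$.

A server created by a move $!R$ of $M$ is represented by the server that *Promote* creates for that move. All other servers and threads are represented by themselves, with the servers occurring in them replaced by their representatives.

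The process $P$ reduces to a representative of the initial thread. A representative samples a move with the same distribution as $M$. Without communicating with any other thread, it then reaches the constructor of that move. This takes at most $d$ jumps, so no jump fails, and fuel at least $d(c-1)$ remains. A call does not fail either, since $k_i\ge1$.

Once the constructor is consumed, internal steps yield representatives of the continuations. For a fork, the fuel suffices because $dc'+dc''\le d(c-1)$. For *Act* and *Call*, it suffices because $c'\le c-1$. The conditions on budgets give the required readings of the other meters.

It remains to consider a call to a server created by *Promote*. By $(\dagger)$, we have $p\ge1$. The calls inside the new copy rebuild the stack, replacing each reading $k\ge k_i$ by $\lfloor k/p\rfloor\ge k_i'$. They also supply fuel at least $\lfloor d(c-1)/p\rfloor\ge dc'$. So the copy reduces to a representative of the premise.

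Every run of a test containing $M$ is therefore matched, with the same probabilities and the same output, by a run of the test containing $P$. Theorem 4.5 gives $P\simeq M$, and completes the proof of Theorem 5.4. ∎

### 5.4 Relational Reasoning

Let $P,Q$ be closed processes providing a channel of interface type $A$. A *context* is a closed process of type $\mathbb B$ with holes for such processes. As in [4], it is *linear* if it has one hole, outside all servers. The *advantage* of a context or machine is the absolute difference between its probabilities of outputting $\mathsf{true}$ with $P$ and with $Q$.

**Theorem 5.5 (Full Abstraction).** *The following are equivalent:*

1. *every linear context has negligible advantage;*
2. *every context has negligible advantage;*
3. *every session machine for $x:A\vdash o:\mathbb B$ has negligible advantage.*

*Proof.* Clearly (2) implies (1). For (1) implies (3), turn the machine into a process $D$ by Theorem 5.4, and use the context $(\nu x)([\cdot]\mid D)$.

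For (3) implies (2), we use a hybrid argument [8]. Run the context under a fixed efficient scheduler, filling a hole whenever it becomes a thread. Give holes the weight $\mathbf W(P)+\mathbf W(Q)+1$. Each filling then decreases the weight, so a polynomial bounds the number of fillings. Let $N$ be the least power of two above this polynomial.

Let $H_i$ be the experiment that uses $P$ for the first $i$ fillings and $Q$ for the rest. Then $H_0$ and $H_N$ are runs of the context with $Q$ and with $P$, respectively.

Consider the machine that draws $i$ uniformly from $\{1,\dots,N\}$ and simulates the context, using $P$ for the first $i-1$ fillings. At the next filling, if there is one, it inserts a forwarder to $x$. It replaces all remaining holes by $Q$, and continues from the resulting configuration as in Section 5.2.

This configuration has polynomial weight and a representation of polynomial size, so we have described a session machine. Against $P$ it produces the output distribution of $H_i$, and against $Q$ that of $H_{i-1}$. Its advantage is therefore that of the context divided by $N$. ∎

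## 6 A Concurrent Attack Beyond Iteration

For finite types, let $|A|=1$ if $A$ is $1$, a ground type, $!_pB$ or $!_\ast B$. Otherwise, let $|A|$ be $1$ plus the sum of the sizes of its components. The *width* of a derivation with finite types is the maximum of $|C|+\sum_{x:B\in\Delta}|B|$ over its judgments.

An iterator takes $x:A\vdash P::y:A$ and composes $p$ copies of it, multiplying its usages by $p$. At each $n$ it unfolds into a chain of cuts whose width does not depend on $n$. The same holds for any bounded recursion that unfolds using a fixed finite set of linear sequents. We can therefore treat all such extensions at once, by allowing a different context for each $n$.

**Theorem 6.1 (Incompleteness of Iteration).** *There are closed processes $\mathit{CHAIN}_0$ and $\mathit{CHAIN}_1$ of $\pi\mathbf{DIBLL}$, of type*
$$!_n\big(\mathbb S\otimes(\mathbb S\multimap\mathbb S)\big)\otimes\big(\mathbb S[n^2]\multimap\mathbb S[n^2]\otimes(\mathbb S\multimap\mathbb B)\big),$$
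*with the following properties.*

1. *A session machine, and hence a linear context of $\pi\mathbf{MBLL}$, has advantage at least $1-n^22^{-n}$.*
2. *Every family of linear contexts with finite types and width at most $n/5$ has advantage $O(2^{-n/12})$. The contexts may have any size, and may use meters and function symbols of any complexity.*

### 6.1 The Experiment

Let a key $k\in\{0,1\}^{4n^2}$ describe a polynomial of degree less than $2n$ over the field with $2^{2n}$ elements. This field can be constructed in deterministic polynomial time [9]. For $t,e\in\{0,1\}^n$, let $F_k(t,e)$ be the first $n$ bits of its value at $te$. By interpolation, for a random key, any $2n$ adaptive queries to $F_k$ are answered as by a random function. Define
$$
\begin{aligned}
\mathit{CHAIN}_b&=\mathtt{let}\ k=\mathit{rand}()\ \mathtt{in}\ (\nu x)z\langle x\rangle.(\,!_nx(y).\mathit{SESSION}\mid\mathit{JUDGE}_b),\\
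\mathit{SESSION}&=\mathtt{let}\ t=\mathit{rand}()\ \mathtt{in}\ y\langle t\rangle.\,y(e).e.\,\mathtt{let}\ r=F_k(t,e)\ \mathtt{in}\ [y\leftarrow r],\\
\mathit{JUDGE}_b&=z(\vec t\,).\vec t.\,\mathtt{let}\ w=\mathit{rand}()\ \mathtt{in}\ z\langle w\rangle.\,z(s).s.\\
&\qquad\mathtt{let}\ a=\mathit{check}_b(k,\vec t,w,s)\ \mathtt{in}\ [z\leftarrow a].
\end{aligned}
$$
We call $t$, $e$ and $r$ the *tag*, *challenge* and *response* of a session.

The function $\mathit{check}_b$ splits $\vec t$ and $w$ into $n$ blocks of $n$ bits. Let $\theta$ be the permutation that sorts $w_1,\dots,w_n$, with ties broken by index. The function computes
$$s_0=w_1,\qquad s_j=F_k(t_{\theta(j)},s_{j-1})\quad(1\le j\le n).$$
The opponent *wins* if the $t_i$ are distinct and $s=s_n$. The result is $\mathsf{true}$ exactly when the opponent wins and $b=1$.

For part 1, the machine opens $n$ sessions and sends their tags to the judge. It receives $w$ and computes $s_n$ by challenging the sessions in the order $\theta$. It sends $s_n$ and outputs the verdict. It wins unless two tags coincide.

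At a fixed $n$, the same attack is a process with basic types and width $O(n)$ that branches on $\theta$. The width threshold in part 2 is therefore optimal up to a constant factor.

### 6.2 Width Bounds the Number of Rounds

Arrange the threads of a run in a family tree. Continuations are children of the thread they come from. The copy of a server is a child of its *caller*. The two meters produced by a split are children of the *client*. Renaming does not change the identity of a thread. Every thread thus has at most three children.

**Lemma 6.2.** *Let $\tau$ be a thread in a run of a closed process of type $\mathbb B$ and width at most $\omega$. Call $\tau$ and its descendants the inside, and all other threads the outside. The steps after the creation of $\tau$ can be divided into local and crossing steps so that:*

1. *a local step reads and changes one side only, and does not affect the local steps of the other side;*
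2. *there are at most $\omega$ crossing steps.*

*Proof.* Reduction does not increase width. Indeed, substitution does not change the linear part of any judgment, and new meters have width $1$.

We maintain a set $X$ of typed channels containing every channel that joins the two sides. For each channel in $X$, its provider and client, when present, are on opposite sides. Initially $X$ consists of the channels in the judgment of $\tau$, so the sum of their sizes is at most $\omega$.

A step is *crossing* if it is a communication on a channel in $X$, or removes a forwarder with both channels in $X$.

Any other communication is between threads on one side, and creates channels only on that side. Cuts, $\mathtt{let}$s and conditionals involve one side. So do calls, since the server is part of the caller's text. If a forwarder has one channel in $X$, we retain that name, so that the renaming is confined to its own side. None of these steps changes $X$.

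After a crossing channel output, replace $x:A\otimes B$ or $x:A\multimap B$ in $X$ by $y:A$ and $x:B$. After a selection, replace the type by the chosen component. After a communication with a value, a server or a meter, delete the channel from $X$, since all resulting threads are on the client's side. After removing a crossing forwarder, delete both its channels, since their other ends are on the same side. In each case the total size of $X$ decreases. ∎

### 6.3 Proof of Theorem 6.1(2)

Let $n$ be large enough that the filled context has width $\omega\le n/5$. Termination and Theorem 4.5 do not depend on the complexity of function symbols, so we may choose the scheduler. The context is linear, so at most one instance of $\mathit{CHAIN}_b$ runs. By $(\dagger)$, there are at most $n$ sessions.

**The schedule.** In phase $0$, fire redexes other than the sampling of $w$ until none remains. If the judge has not reached that sampling, the run is over. Otherwise $\vec t$ is now fixed.

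Suppose that $n$ sessions have started. Mark in the family tree the $n$ threads that drew their tags. Choose a deepest thread $\tau$ with at least $n/4$ marked descendants, counting $\tau$ itself. Sessions make no calls, so $\tau$ is not part of a session. Since it has at most three children, the number $\ell$ of its marked descendants satisfies
$$n/4\le\ell<3n/4.$$
Each session lies entirely inside or entirely outside. This division is fixed before $w$ is drawn.

Now draw $w$ and proceed in phases $1,2,\dots$, postponing $\mathit{check}_b$ until nothing else can be done. In each phase, run the local steps of each side to exhaustion, in an order depending only on that side. Then perform one crossing step, or stop if there is none. By Lemma 6.2, there are at most $\omega+1$ such phases.

If fewer than $n$ sessions start in phase $0$, use any fixed schedule that postpones $\mathit{check}_b$ in the same way.

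The runs for $b=0$ and $b=1$ can be coupled to have the same output unless the opponent wins. It suffices to bound the probability of winning.

**Idealization.** Up to and including the check, $F_k$ is evaluated at most $2n$ times, and $k$ has no other influence on the run. We may thus replace $F_k$ by a random function.

Next, let every session draw a fresh uniform response. Let the check use a recorded response when a session has responded at the point in question, and a fresh value otherwise. Unless two tags coincide, this does not affect whether the opponent wins. The probability of winning therefore changes by at most $n^22^{-n}$.

**Bad events.** Consider the following events, up to and including the check.

- (a) Two sessions have the same tag, or a session started after phase $0$ has a tag among $t_1,\dots,t_n$.
- (b) A fresh value drawn by the check equals $s$ or the challenge of some session.
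- (c) The block $w_1$ equals the challenge of a session that responded in phase $0$.
- (d) Two blocks of $w$ coincide.
- (e) A session $i$ draws its response $r_i$ in a phase $\varphi\ge1$, and $r_i$ equals the challenge $e_j$ of a session $j$ that responds in an earlier phase, or in phase $\varphi$ on the other side.

Each of (a)–(d) is a union of $O(n^2)$ comparisons between a fresh uniform string and a string already fixed.

For (e), fix $i,j,\varphi$. Condition on the run before phase $\varphi$, and on the local steps in phase $\varphi$ of the side not containing $i$. This determines whether $j$ qualifies, and if so it determines $e_j$. The two sides run independently within a phase, so $r_i$ is still uniform if it is drawn in this phase. It is drawn in at most one phase. Summing over $\varphi$ therefore gives probability at most $2^{-n}$ for each pair $i,j$.

Altogether, the bad events have probability $O(n^22^{-n})$.

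**Counting alternations.** Suppose that the opponent wins and no bad event occurs. If some $s_j$ were fresh, then by (b) all later ones would be fresh, and we would have $s_n\ne s$. So every point queried by the check was recorded by a session.

By (a), all these sessions started in phase $0$. Number them so that session $i$ has tag $t_i$. Then
$$e_{\theta(1)}=w_1,\qquad e_{\theta(j+1)}=r_{\theta(j)}\quad(1\le j<n).$$
By (c), session $\theta(1)$ responds in a positive phase. By (e), the phases in which sessions $\theta(1),\dots,\theta(n)$ respond are nondecreasing, and increase strictly at each change of side. The sequence of sides therefore changes at most $\omega\le n/5$ times.

The numbering and the sides are determined by phase $0$. Given that phase, and given that the blocks of $w$ are distinct, $\theta$ is uniform. The sequence of sides is then uniform among $\binom n\ell$ binary words. Writing $h$ for binary entropy, the probability of at most $n/5$ changes is at most
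$$\frac{2\sum_{j\le n/5}\binom{n-1}{j}}{\binom n\ell}\ \le\ 2(n+1)\,2^{-(h(1/4)-h(1/5))n}.$$
Since $h(1/4)-h(1/5)>0.089>1/12$, this is $O(2^{-n/12})$. ∎

**Corollary 6.3.** *Observational equivalence in $\pi\mathbf{DIBLL}$ does not imply computational indistinguishability. This remains so after adding iterators at all finite types.*

## 7 Conclusion

**Contributions.** With recursive types and meters, the polytime soundness theorem of [4] extends to an exact characterization of polytime session machines. It holds at every type of the original calculus, and at recursive interface types such as those of stateful oracles. Observational equivalence is then computational indistinguishability. Iteration alone gives neither result.

**Future Work.** It remains to determine exactly at which types an iterator suffices. Theorem 5.5 also gives a target for proof techniques that avoid quantifying over contexts or machines. Machines with mutable memory shared across a fork lie outside our model, and would require a discipline for resolving races.

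**Related Work.** The closest result is that of Dal Lago and Giusti [5], who characterize first- and second-order cryptographic polynomial time in $\lambda\mathbf{BLL}$ [6]. They need only finitely many basic functions. We take first-order PPT functions as given, and characterize interaction at all orders. Since $\lambda\mathbf{BLL}$ has global references, we do not claim that Theorem 6.1 applies to it.

Cappai and Dal Lago [10] characterize linear contexts by traces in a polytime $\lambda$-calculus, and recover computational indistinguishability at base type. Barak, Crubillé and Dal Lago [11] define higher-order PPT by games, without tying it to a language. Other process calculi with polynomial bounds include that of Mitchell et al. [12] and soft session types [13].

Several of our tools come from earlier work. The weight argument follows [3, 4]. That such arguments tolerate recursive types is familiar from light logics; see, for example, [14]. Configurations, forwarders and recursive session types are standard [15]. Passing a resource that pays for later computation occurs in Hofmann's LFPL [16] and in resource-aware session types [17]. Our meters and clocks are also close to Canetti's *import* [18]. Finally, the experiment of Section 6 adapts pointer chasing, the classical source of round lower bounds in communication complexity [19].
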